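\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}
\DeclareMathOperator{\osc}{osc}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\y}{\mathbf y}

\title[Weighted bounds at the critical index]{$A_2$ Bounds Below the Power $3/2$ for the Critical Bochner--Riesz Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bochner--Riesz multiplier at the critical index on $\mathbb R^n$, $n\ge2$, is shown to have norm at most $C[w]_{A_2}^{3/2-1/(4n+6)}\log(e+[w]_{A_2})$ on $L^2(w)$. The bound in the literature is quadratic. The same estimate holds for strongly singular integrals. For general smooth, curved phases we show that the optimal power is exactly $3/2$, so the gain is special to the sphere. The proof interpolates single scale bounds, one of which is a new bilinear estimate of Vinogradov type for arbitrary well distributed measures.
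\end{abstract}
\maketitle

\section{Introduction}

We study quantitative weighted bounds for the Bochner--Riesz multiplier at the critical index,
\[
\widehat{Bf}(\xi)=(1-|\xi|^2)_+^{\frac{n-1}2}\widehat f(\xi),\qquad \xi\in\mathbb R^n,\ n\ge2 .
\]
Its kernel has the size of a Calder\'on--Zygmund kernel, but it oscillates at unit frequency on every scale. Write $\av f_Q=|Q|^{-1}\int_Qf$ and $e(t)=e^{2\pi it}$. A weight $w$ is in $A_2$ if
\[
[w]_{A_2}=\sup_Q\av w_Q\av{w^{-1}}_Q<\infty ,
\]
the supremum being over cubes. The norm of a Calder\'on--Zygmund operator on $L^2(w)$ is at most linear in $[w]_{A_2}$, by Hyt\"onen's theorem \cite{H}. For $B$, the best bound we know of in the literature is quadratic. It is due to Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO}.

A short interpolation argument, given in \eqref{e:tail} below, lowers the power to $3/2$. The point of this paper is to go beyond that. In the plane, the result reads as follows.

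\begin{theorem}\label{t:2}
Let $n=2$. For all $w\in A_2$,
\[
\|B\|_{L^2(w)\to L^2(w)}\lesssim[w]_{A_2}^{10/7}\log(e+[w]_{A_2}).
\]
\end{theorem}

The kernel of $B$ is, to leading order, a combination of $e(\pm|x|)|x|^{-n}$. No argument that uses only the smoothness and curvature of the phase can prove Theorem~\ref{t:2}.

\begin{theorem}\label{t:smooth}
For $n\ge2$ there is a function $\varphi$, positive and $C^\infty$ on $\mathbb R^n\setminus\{0\}$ and homogeneous of degree one, with these properties. The surface $\{\varphi=1\}$ has positive Gaussian curvature. Convolution with $\mathbf 1_{|x|\ge1}e(\varphi(x))|x|^{-n}$ has norm $O([w]_{A_2}^{3/2})$ on $L^2(w)$, and $3/2$ cannot be replaced by a smaller power.
\end{theorem}

Thus the optimal power for the class of smooth curved phases is $3/2$, while for $B$ it is strictly smaller. We do not determine the optimal power for $B$. In \S\ref{s:sharp} we show that any power below $7/6$ would bound certain exponential sums better than Vinogradov's method is known to do.

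Section~\ref{s:full} states the result in all dimensions. After some background, we prove the single scale estimate and then the weighted bounds. Examples and consequences come last.

\section{The Full Statement}\label{s:full}

\begin{problem}\label{p:main}
Find the infimum $\alpha_n$ of those $\alpha$ for which $\|B\|_{L^2(w)\to L^2(w)}\lesssim[w]_{A_2}^\alpha$ for all $w\in A_2$.
\end{problem}

The corresponding question for rough homogeneous singular integrals was studied by Hyt\"onen, Roncal and Tapiola \cite{HRT}, and by Lerner \cite{L}. Since $\|B\|_{L^p\to L^p}\gtrsim(p-1)^{-1}$ as $p\downarrow1$, the principle of Luque, P\'erez and Rela \cite{LPR} gives $\alpha_n\ge1$.

Our result covers a family of oscillatory kernels. Fix a smooth radial $\chi$, supported in $\{\frac14\le|x|\le1\}$, with $\sum_j\chi(2^{-j}x)=1$ for $x\ne0$. For a real number $a\notin\{0,2,4,\dots\}$, set
\[
K_j(x)=\chi(2^{-j}x)\frac{e(|x|^a)}{|x|^n},\qquad T_af=\sum_{j\,:\,aj>0}|K_j*f| .
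\]
For $a<0$, the operator $T_a$ controls the strongly singular integrals studied by C.~Fefferman \cite{F}.

\begin{theorem}\label{t:main}
Let $n\ge2$ and $a\notin\{0,2,4,\dots\}$. For $T=T_a$, and for $T=B$,
\[
\|T\|_{L^2(w)\to L^2(w)}\lesssim[w]_{A_2}^{\frac32-\frac1{4n+6}}\log(e+[w]_{A_2}).
\]
In particular, $1\le\alpha_n\le\frac32-\frac1{4n+6}$.
\end{theorem}

Theorem~\ref{t:2} is the case $n=2$. Implied constants depend only on $n$, $a$ and $\chi$. The earlier results fall into two groups, the first of which is qualitative.

\begin{prior}
Let $1<p<\infty$ and $w\in A_p$.
\begin{enumerate}
\item \textup{(Shi and Sun \cite{SS})} The operator $B$ is bounded on $L^p(w)$.
\item \textup{(Chanillo \cite{Ch})} Strongly singular convolution operators are bounded on $L^p(w)$.
\end{enumerate}
\end{prior}

\begin{prior}\label{t:B}
\begin{enumerate}
\item \textup{\cite{CCDO}} The operator $B$ has a $(1,1+\epsilon)$ sparse bound with constant $O(\epsilon^{-1})$ as $\epsilon\downarrow0$. Consequently $\alpha_n\le2$.
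\item \textup{(Li, P\'erez, Rivera-R\'ios and Roncal \cite{LPRR})} For $1<p<\infty$ we have $\|B\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p}^{p'}$.
\end{enumerate}
\end{prior}

The plan of proof is taken from Lacey, Mena Arias and Reguera \cite{LMR}, who prove sparse bounds below the critical index. They work one scale at a time, interpolate the trivial $(1,1)$ bound against a bound with decay, and then sum. We do the same with weighted averages. The bound with decay is new, and it is the main step.

Call a function $F$ supported in $[0,1)^n$ \emph{$H$-flat} if $\av{|F|}_P\le1$ for every dyadic cube $P$ of side $2^{-H}$. Nothing is assumed on smaller scales.

\begin{theorem}\label{t:single}
Let $n\ge2$ and $a\notin\{0,2,4,\dots\}$. Let $\psi$ be Lipschitz and supported in $\{\frac1{20}\le|u|\le1\}$. There is a constant $C_0=C_0(n,a,\psi)$ with this property. Suppose that $H\in\mathbb N$, $\lambda=2^k$, $D=k/H$ and $0<\epsilon<\frac12$ satisfy
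\begin{equation}\label{e:hyp}
D\ge C_0,\qquad H\ge C_0D^{2n+2}\log(1/\epsilon).
\end{equation}
Then, for all $H$-flat $F$ and $G$,
\begin{equation}\label{e:single}
\Bigl|\iint\psi(x-y)\,e(\lambda|x-y|^a)F(x)G(y)\,dx\,dy\Bigr|\le C_0\epsilon .
\end{equation}
\end{theorem}

We close this section with some remarks.
\begin{enumerate}
\item Condition \eqref{e:hyp} allows $H$ to be about $(\log\lambda)^{1-1/(2n+3)}$. So $F$ and $G$ can be concentrated at the wavelength $1/\lambda$, on as few as $\lambda^{o(1)}$ points. In Christ's weak type estimate \cite{C}, by contrast, only one of the two functions is rough.
\item The theorem is false for $a=2$. If $k\ge2H$ is an integer, then $e(\lambda|x-y|^2)=1$ for all $x,y\in2^{-H}\mathbb Z^n$.
\item Two ideas in its proof come from Vinogradov's method \cite[Ch.~8]{IK}: taking a high moment, and recovering points from their power sums. We also use the Hal\'asz--Montgomery large values argument \cite{M}. There is no lattice here, so the mean value theorem is replaced by a count along a chain of cubes.
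\item The use of interpolation with change of measure, to dispose of the extreme scales, follows \cite{HRT}.
\end{enumerate}

\section{Background on Polynomials and Weights}

We write $\osc_Iq=\sup_Iq-\inf_Iq$, and fix the vector $\zeta=(1,i,0,\dots,0)\in\mathbb C^n$, which satisfies $\zeta\cdot\zeta=0$.

\begin{proposition}\label{p:poly}
Let $q$ be a real polynomial on $\mathbb R^n$ of degree at most $d\ge1$. Let $I$ be a cube with center $x_0$ and side $\ell$.
\begin{enumerate}
\item If $E\subset I$ is measurable, then $\sup_I|q|\le(4n|I|/|E|)^d\sup_E|q|$.
\item $\sup_I|\partial_jq|\le2d^2\ell^{-1}\sup_I|q|$.
\item $|q(x_0+\omega\zeta)|\le25^d\sup_I|q|$ for complex $|\omega|\le\ell$.
\item If $\osc_Iq\ge A\ge1$, then $|\av{e(q)}_I|\lesssim dA^{-1/(2d)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim is the Remez inequality of Brudnyi and Ganzburg \cite{BG}, and the second is Markov's inequality. For the third, apply Bernstein's lemma in each of the first two variables: a polynomial of degree $d$ that is bounded by $1$ on $[-1,1]$ is bounded by $5^d$ on $|z|\le2$.

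For the last claim take $I=[0,1]^n$. Some $\partial_jq$ has supremum at least $A/n$. By (1), the set where $|\partial_jq|\le A^{1/2}$ has measure $O(A^{-1/(2d)})$. Its complement meets each line in the $j$th direction in $O(d)$ intervals on which $\partial_jq$ is monotone. Each interval contributes $O(A^{-1/2})$, by the first derivative test.
\end{proof}

From now on $\sigma=w^{-1}$, and $W\ge2$ is a number with $[w]_{A_2}\le W$. Set $\av f_Q^w=w(Q)^{-1}\int_Qfw$. We use three known facts.

\begin{proposition}\label{p:weights}
\begin{enumerate}
\item \textup{\cite{B}} The Hardy--Littlewood maximal function $M$ has norm $O(W)$ on $L^2(w)$.
\item \textup{\cite{HP,HRT}} For $\delta=c_n/W$, we have $[w^{1+\delta}]_{A_2}\lesssim W$.
\item \textup{\cite{NTV,LSU}} Let $c_Q\ge0$ be indexed by a dyadic lattice. Suppose that for all cubes $R$ in the lattice,
\[
\Bigl\|\sum_{Q\subset R}\frac{c_Q}{w(Q)}\mathbf 1_Q\Bigr\|_{L^2(w)}^2\le\mathcal T\sigma(R),\qquad
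\Bigl\|\sum_{Q\subset R}\frac{c_Q}{\sigma(Q)}\mathbf 1_Q\Bigr\|_{L^2(\sigma)}^2\le\mathcal Tw(R).
\]
Then $\sum_Qc_Q\av{|f|}_Q^\sigma\av{|g|}_Q^w\lesssim\mathcal T^{1/2}\|f\|_{L^2(\sigma)}\|g\|_{L^2(w)}$.
\end{enumerate}
\end{proposition}

Fix $H\in\mathbb N$. For a cube $Q$, let $\mathcal D_H(Q)$ be its dyadic descendants of generation $H$, and define
\begin{equation}\label{e:X}
X_Q=\bigcup\bigl\{P\in\mathcal D_H(Q):\av w_P>16W\av w_Q\bigr\}.
\end{equation}
Define $Y_Q$ in the same way, with $\sigma$ in place of $w$. These are the sets on which the weights fail to be flat. The next lemma controls their contribution.

\begin{lemma}\label{l:pos}
Let $\mathcal Q$ consist of cubes from at most $J$ generations of one dyadic lattice. For $f,g\ge0$,
\[
\sum_{Q\in\mathcal Q}\av{f\sigma}_Q\int_{X_Q}gw\lesssim(WHJ)^{1/2}\|f\|_{L^2(\sigma)}\|g\|_{L^2(w)} .
\]
\end{lemma}

\begin{proof}
Put $c_Q=\av\sigma_Qw(X_Q)$ for $Q\in\mathcal Q$, and $c_Q=0$ otherwise. We first show that
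\begin{equation}\label{e:carl}
\sum_{Q\subset R}c_Q\le8HW|R| .
\end{equation}
Build a family $\mathcal S$, starting from $R$. The children of $S\in\mathcal S$ are the maximal cubes $S'\subset S$ with $\av w_{S'}>4\av w_S$ or $\av\sigma_{S'}>4\av\sigma_S$. They cover at most half of $S$, so $\sum_{S\in\mathcal S}|S|\le2|R|$.

Let $S$ be the smallest member of $\mathcal S$ that contains $Q$. Then $\av\sigma_Q\le4\av\sigma_S$, and hence
\[
\av w_Q\ge\av\sigma_Q^{-1}\ge(4\av\sigma_S)^{-1}\ge(4W)^{-1}\av w_S .
\]
So every cube $P$ in \eqref{e:X} has $\av w_P>4\av w_S$, and lies in a child $S'\subsetneq Q$ of $S$. The cube $Q$ is then one of the $H$ nearest ancestors of $S'$. It follows that, with $S$ fixed, a point belongs to at most $H$ of the sets $X_Q$. These cubes $Q$ contribute at most $4H\av\sigma_Sw(S)\le4HW|S|$, which proves \eqref{e:carl}.

Next, let $D_Qg=\sum_{P\in\mathcal D_H(Q)}(\av g_P^w-\av g_Q^w)\mathbf 1_P$. Since $X_Q$ is a union of cubes in $\mathcal D_H(Q)$, the form in the lemma equals
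\begin{equation}\label{e:two}
\sum_Qc_Q\av f_Q^\sigma\av g_Q^w+\sum_{Q\in\mathcal Q}\av{f\sigma}_Q\int_{X_Q}(D_Qg)\,w .
\end{equation}
Orthogonality of martingale differences gives $\sum_Q\|D_Qg\|_{L^2(w)}^2\le H\|g\|_{L^2(w)}^2$. Also,
\[
\sum_{Q\in\mathcal Q}\av{f\sigma}_Q^2w(Q)\le W\sum_{Q\in\mathcal Q}(\av f_Q^\sigma)^2\sigma(Q)\le WJ\|f\|_{L^2(\sigma)}^2 .
\]
By Cauchy--Schwarz, the second sum in \eqref{e:two} obeys the claimed bound.

For the first sum, use $c_Q\le\av\sigma_Qw(Q)$ and \eqref{e:carl} to get
\[
\Bigl\|\sum_{Q\subset R}\frac{c_Q}{w(Q)}\mathbf 1_Q\Bigr\|_{L^2(w)}^2
\le2\sum_{Q\subset R}\frac{c_Q}{w(Q)}\sum_{P\subset Q}c_P
\le16HW\!\!\sum_{Q\in\mathcal Q,\,Q\subset R}\!\!\sigma(Q)\le16HWJ\sigma(R).
\]
The dual condition follows in the same way from $c_Q\le\av w_Q\sigma(Q)$. Proposition~\ref{p:weights}(3) finishes the proof.
\end{proof}

\section{Proof of the Single Scale Bound}

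We prove Theorem~\ref{t:single} by contradiction. Let $s$ be the least even integer with $s\ge12\cdot26^nD^{n+1}$, and put
\[
t=\Bigl\lfloor\frac k{16s}\Bigr\rfloor,\qquad d=\Bigl\lceil\frac{6k}t\Bigr\rceil,\qquad\kappa=\epsilon^s,\qquad A=2^{H/16}.
\]
By \eqref{e:hyp}, taking $C_0$ large ensures that
\begin{equation}\label{e:large}
\frac H{s^2\log(1/\epsilon)}\quad\text{exceeds any prescribed constant.}
\end{equation}
Then $k/(32s)\le t\le H/16$ and $2s\le d\le200s$. We use \eqref{e:large} often. In particular, for any fixed $c,C>0$ it gives $C^s\le2^{cH}$ and $Cs^22^{-cH/s}\le\kappa^2$.

In outline, a failure of \eqref{e:single} produces many phases that correlate with $|F|$ on a chain of cubes. Flatness of $F$ forces these phases into a few clusters. Flatness of $G$ shows that each cluster is very small.

\subsection*{Step 1: A high moment}
Suppose that \eqref{e:single} fails. Divide $[0,1)^n$ into dyadic cubes of side $2^{-t}$. On each of them, replace $x$ by the center of the cube in the factor $\psi(x-y)$. As $\|F\|_1,\|G\|_1\le1$, the error is $O(2^{-t})$, which is at most $\epsilon$. So there is one such cube $I_0$, with center $x_0$, and a function $|b|\le1$, for which
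\[
\frac1{|I_0|}\int_{I_0}\Bigl|\int e(\lambda|x-y|^a)b(y)\,d\nu(y)\Bigr|\,|F(x)|\,dx\ge2\epsilon .
\]
Here $\nu$ is the measure $|G|\,dy$ restricted to $\{\frac1{20}\le|x_0-y|\le1\}$. It has mass at most one.

For $\y=(y_1,\dots,y_s)\in(\operatorname{supp}\nu)^s$, let
\[
\Phi_\y(x)=\lambda\sum_{i=1}^s(-1)^i|x-y_i|^a .
\]
This function is holomorphic, and $O(s\lambda)$, on the complex ball of a fixed radius $c>0$ about any point of $I_0$. By the Cauchy estimates we have the following, for $u\ge t$.
\begin{equation}\label{e:taylor}
\parbox{0.84\textwidth}{On a cube $I\subset I_0$ of side $2^{-u}$, the Taylor polynomial of $\Phi_\y$ of degree $\lceil6k/u\rceil$, taken at the center of $I$, approximates $\Phi_\y$ to within $2^{-k}$.}
\end{equation}
Indeed, $\sqrt n\,2^{-u}\le c2^{-u/2}$, so the error is $O(s\lambda2^{-3k})$.

Let $P_\y$ be this polynomial for $I=I_0$. It has degree at most $d$. For dyadic $I\subset I_0$ of side at least $2^{-H}$, set
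\[
\Psi_I(\y)=\av{e(P_\y)|F|}_I,\qquad\text{so that }|\Psi_I|\le1 .
\]
Apply H\"older's inequality with exponent $s$, expand the $s$th power, and use \eqref{e:taylor}. This gives
\begin{equation}\label{e:moment}
\int|\Psi_{I_0}(\y)|\,d\nu^s(\y)\ge(2\epsilon)^s-2\pi2^{-k}\ge4\kappa .
\end{equation}

Define $z(y)=2\zeta\cdot(x_0-y)/|x_0-y|^2\in\mathbb C$. It is bounded on the support of $\nu$. Since $\zeta\cdot\zeta=0$, for small complex $\omega$ the holomorphic extension of the phase satisfies
\begin{equation}\label{e:iso}
|x_0+\omega\zeta-y|^a=|x_0-y|^a\bigl(1+\omega z(y)\bigr)^{a/2}.
\end{equation}
The map $z$ is an inversion followed by a linear map onto $\mathbb C$. Hence flatness of $G$ gives
\begin{equation}\label{e:disc}
\nu\{y:|z(y)-z_0|\le r\}\lesssim r^2,\qquad z_0\in\mathbb C,\ r\ge2^{-H}.
\end{equation}
Call $\y$ \emph{separated} if the points $0,z(y_1),\dots,z(y_s)$ have mutual distances at least $\eta=2^{-H/s}$. By \eqref{e:disc}, the other tuples have measure $O(s^2\eta^2)$, which is at most $\kappa$. By \eqref{e:moment}, the separated tuples with $|\Psi_{I_0}(\y)|\ge2\kappa$ have measure at least $\kappa$.

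\subsection*{Step 2: A chain of cubes}
Let $\tau=\lfloor H/(32nd)\rfloor$, and let $L$ be the least integer with $t+L\tau\ge H/4$. Then $L\lesssim s$ and $t+L\tau\le H/2$. For $x\in I_0$, let $I_l(x)$ be the dyadic cube of side $2^{-t-l\tau}$ that contains $x$.

Fix $\y$ with $|\Psi_{I_0}(\y)|\ge2\kappa$, and choose $x$ uniformly from $I_0$. The sequence $\Psi_{I_l(x)}(\y)$, $0\le l\le L$, is a martingale bounded by one. Stop it when its modulus first falls below $\kappa$. If $p$ is the probability that this never happens, optional stopping gives $2\kappa\le\kappa+p$. By Fubini's theorem there is a single chain $I_0\supset I_1\supset\dots\supset I_L$ such that
\begin{equation}\label{e:good}
\mathcal G=\{\y\text{ separated}:|\Psi_{I_l}(\y)|\ge\kappa\text{ for }0\le l\le L\}
\quad\text{has}\quad\nu^s(\mathcal G)\ge\kappa^2 .
\end{equation}

\subsection*{Step 3: There are few clusters}
Call $\mathcal C\subset\mathcal G$ an \emph{$l$-cluster} if $\osc_{I_l}(P_\y-P_{\y'})\le2A$ for all $\y,\y'\in\mathcal C$. We claim that $\mathcal G$ is a union of at most $2^{sH/4+H}$ $0$-clusters.

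Begin with the smallest cube. By \eqref{e:taylor}, on $I_L$ each $P_\y$ is within $1$ of a polynomial of degree at most $25D$ that is bounded by $2^{2k}$. These polynomials lie in a ball of a normed space of dimension $m\le(26D)^n$. That ball is covered by $(3\cdot2^{2k})^m\le2^{sH/4}$ unit balls. Hence $\mathcal G$ is a union of at most $2^{sH/4}$ $L$-clusters.

We next show that an $l$-cluster $\mathcal C$, with $l\ge1$, is a union of at most $8\kappa^{-2}$ $(l-1)$-clusters. Write $I=I_{l-1}$. By Proposition~\ref{p:poly}(1),
\begin{equation}\label{e:grow}
\osc_I(P_\y-P_{\y'})\le4A\,(4n2^{n\tau})^d\le2^{H/8},\qquad\y,\y'\in\mathcal C .
\end{equation}
Let $P_1,\dots,P_N$ be polynomials coming from $\mathcal C$, with $\osc_I(P_i-P_j)>A$ for $i\ne j$. It suffices to show that $N\le8\kappa^{-2}$, since a maximal such family then gives the required cover.

Put $R_i=P_i-P_1$. By \eqref{e:grow} and Markov's inequality, $R_i$ varies by $O(d^22^{H/8}2^{-H/2})$, so by at most $\kappa/100$, on each subcube of $I$ of side $2^{-H}$. Let $h$ be the function obtained by averaging $e(P_1)|F|$ over the dyadic cubes of that side. Flatness of $F$ gives $|h|\le1$, and \eqref{e:good} gives
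\[
|\av{e(R_i)h}_I|\ge\kappa/2,\qquad1\le i\le N .
\]
On the other hand, Proposition~\ref{p:poly}(4) and \eqref{e:large} show that $|\av{e(R_i-R_j)}_I|\le\kappa^2/8$ for $i\ne j$. With suitable unimodular constants $\theta_i$, Cauchy--Schwarz yields
\[
\frac{N^2\kappa^2}4\le\Bigl\langle\Bigl|\sum_i\theta_ie(R_i)\Bigr|^2\Bigr\rangle_I\le N+\frac{N^2\kappa^2}8 .
\]
So $N\le8\kappa^{-2}$. Finally, $(8\kappa^{-2})^L\le2^H$, by \eqref{e:large} and $L\lesssim s$. The claim follows.

\subsection*{Step 4: Each cluster is small}
Let $\y,\y'$ belong to the same $0$-cluster. Write $z_i=z(y_i)$ and $z_i'=z(y_i')$. By \eqref{e:iso}, for $1\le r\le2s\le d$ the coefficient of $\omega^r$ in $(P_\y-P_{\y'})(x_0+\omega\zeta)$ is $\lambda\binom{a/2}rm_r$, where
\[
m_r=\sum_{i=1}^s(-1)^i\bigl(|x_0-y_i|^az_i^r-|x_0-y_i'|^a(z_i')^r\bigr).
\]
By Proposition~\ref{p:poly}(3) and the Cauchy estimates, this coefficient has modulus at most $2A\cdot25^d2^{tr}$. Because $a/2$ is not a non-negative integer, $|\binom{a/2}r|\ge c^r$ for some $c>0$. Also $tr\le k/8$. Therefore
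\[
|m_r|\le2^{H+k/8-k}\le2^{-k/2},\qquad1\le r\le2s .
\]
Fix $i$, and consider the polynomial
\[
q(z)=z\prod_{j\ne i}(z-z_j)\prod_j(z-z_j')=\sum_{r=1}^{2s}q_rz^r .
\]
We have $\sum_r|q_r|\le C^s$ and $\sum_rq_rm_r=\pm|x_0-y_i|^aq(z_i)$. So $|q(z_i)|\le C^s2^{-k/2}$, after enlarging $C$.

Both tuples are separated, so at most one $z_j'$ is closer than $\eta/2$ to $z_i$. Hence
\[
|q(z_i)|\ge\eta^s(\eta/2)^{s-1}\min_j|z_i-z_j'|\ge2^{-2H-s}\min_j|z_i-z_j'| .
\]
As $k\ge8H$, we conclude that every $z_i$ is within $2^{-H}$ of some $z_j'$. Different indices $i$ give different indices $j$, since $\y$ is separated. Thus, with $\y$ fixed, \eqref{e:disc} confines $\y'$ to a set of measure at most
\[
s!\,(C2^{-2H})^s\le2^{-sH}.
\]

Combining this with \eqref{e:good} and Step 3, we find
\[
\kappa^2\le2^{sH/4+H}\,2^{-sH}\le2^{-H}.
\]
This contradicts \eqref{e:large}, and Theorem~\ref{t:single} is proved.\qed

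\section{Proof of the Weighted Bounds}

We prove Theorem~\ref{t:main}. By the asymptotics of Bessel functions, the kernel of $B$ is bounded, and for $|x|\ge1$ it equals
\begin{equation}\label{e:kernel}
c_n\cos(2\pi|x|-\vartheta_n)|x|^{-n}+O(|x|^{-n-1}).
\end{equation}
Hence $|Bf|\lesssim T_1f+T_1\bar f+Mf$. By Proposition~\ref{p:weights}(1), it suffices to treat $T_a$. We bound $f\mapsto T_a(f\sigma)$ from $L^2(\sigma)$ to $L^2(w)$, which is equivalent.

Let $W=[w]_{A_2}+W_0$, with $W_0$ a large constant. Set
\[
\gamma=\frac{2n+2}{2n+3},\qquad J=C_1W\log W,\qquad H=\lceil C_2W^\gamma\log W\rceil,\qquad\epsilon=W^{-10},
\]
where $C_1$ and then $C_2$ are chosen large. Our goal is the bound
\[
(WHJ)^{1/2}\simeq W^{1+\gamma/2}\log W=W^{\frac32-\frac1{4n+6}}\log W .
\]

For a standard dyadic cube $Q'$ of side $2^j$, put $Q=3Q'$ and $T_Qf=K_j*(f\mathbf 1_{Q'})$. The kernel of $T_Q$ is supported in $Q\times Q$ and is $O(|Q|^{-1})$. The cubes $Q$ form $3^n$ dyadic lattices \cite[Theorem 3.1]{LN}. Since $|T_Qf|\lesssim\av{|f|}_Q\mathbf 1_Q$, we have
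\begin{equation}\label{e:triv}
\|f\mapsto K_j*f\|_{L^2(v)\to L^2(v)}\lesssim[v]_{A_2}^{1/2},\qquad v\in A_2 .
\end{equation}
Define $k_j=a\log_2(3\cdot2^j)=aj+O(1)$. We divide the scales into three ranges.

\subsection*{Low frequency}
There are $O(H)$ scales with $aj>0$ and $k_j<C_0H$. By \eqref{e:triv} they contribute $O(HW^{1/2})$, which is acceptable because $H\le J$.

\subsection*{High frequency}
We have $\|\widehat{K_j}\|_\infty\lesssim\mu^{-1/4}$, where $\mu=2^{aj}$. To see this, use polar coordinates, in which the rescaled phase is $\mu r^a-r\xi\cdot\theta$. If $a\ne1$, apply the second derivative test in $r$. If $a=1$, the integral in $r$ is $O(\mu^{-1/2})$ unless $|\mu-\xi\cdot\theta|\le\mu^{1/2}$, and such $\theta$ form a set of measure $O(\mu^{-1/4})$.

Interpolate this $L^2$ bound with \eqref{e:triv} for $v=w^{1+\delta}$, where $\delta$ is as in Proposition~\ref{p:weights}(2). The Stein--Weiss theorem \cite{SW} gives
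\begin{equation}\label{e:tail}
\|f\mapsto K_j*f\|_{L^2(w)\to L^2(w)}\lesssim W^{1/2}2^{-caj/W}.
\end{equation}
Summed over all scales, this is $O(W^{3/2})$. Summed over $k_j>J$, it is $O(1)$ once $C_1$ is large.

\subsection*{The middle range}
There remain $O(J)$ scales with $C_0H\le k_j\le J$. For these, \eqref{e:hyp} holds with $k=k_j$, since
\[
H^{2n+3}\ge C_0J^{2n+2}\log(1/\epsilon)
\]
when $C_2$ is large. Fix one of the $3^n$ lattices, and recall the sets $X_Q$ and $Y_Q$ from \eqref{e:X}. Pointwise,
\begin{equation}\label{e:split}
|T_Q(f\sigma)|\lesssim|U_Qf|+\av{|f|\sigma}_Q\mathbf 1_{X_Q}+\av{|f|\sigma\mathbf 1_{Y_Q}}_Q\mathbf 1_Q,
\end{equation}
where $U_Qf=\mathbf 1_{Q\setminus X_Q}T_Q(f\sigma\mathbf 1_{Q\setminus Y_Q})$. The sum over $Q$ of the second terms has norm $O((WHJ)^{1/2})$, by Lemma~\ref{l:pos}. So does the sum of the third terms, by the same lemma with $w$ and $\sigma$ exchanged.

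We estimate $U_Q$ by interpolating two single scale bounds. The size of the kernel gives
\begin{equation}\label{e:11}
\|U_Q\|_{L^1(\sigma)\to L^\infty(w)}\lesssim|Q|^{-1}.
\end{equation}
Now let $|f|,|g|\le1$, and rescale $Q$ to the unit cube. The functions
\[
\frac{gw\mathbf 1_{Q\setminus X_Q}}{16W\av w_Q},\qquad\frac{f\sigma\mathbf 1_{Q'\setminus Y_Q}}{16W\av\sigma_Q}
\]
become $H$-flat. The kernel $K_j$ becomes $|Q|^{-1}\psi(u)e(2^{k_j}|u|^a)$, with $\psi(u)=\chi(3u)|u|^{-n}$. So Theorem~\ref{t:single} shows that
\begin{equation}\label{e:infty}
\|U_Q\|_{L^\infty(\sigma)\to L^1(w)}\lesssim\epsilon W^2\av\sigma_Q\av w_Q|Q|\le\epsilon W^3|Q| .
\end{equation}
By the Riesz--Thorin theorem, \eqref{e:11} and \eqref{e:infty} imply
\[
\|U_Q\|_{L^2(\sigma)\to L^2(w)}\lesssim\epsilon^{1/2}W^{3/2}.
\]
The cubes of one generation are disjoint. Hence the first terms in \eqref{e:split} contribute $O(J\epsilon^{1/2}W^{3/2})=O(1)$ in total. This proves Theorem~\ref{t:main}.\qed

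\section{Sharpness}\label{s:sharp}

Lower bounds come from weights that concentrate on two interlaced lattices. Let $\Gamma_N=4\{1,\dots,N\}^n$, and let $e_1$ be the first coordinate vector.

\begin{proposition}\label{p:lower}
Let $K$ be a bounded kernel with $|\nabla K(x)|\lesssim|x|^{-n}$ for $|x|>1$. For $4\le N\le R$, set
\[
S(R,N)=N^{-n}\sum_{p\in\Gamma_N}\ \sum_{q\in\Gamma_N+2e_1}R^nK(R(p-q)).
\]
There is a weight $w$ with $[w]_{A_2}\lesssim\log R$ for which
\[
\|f\mapsto K*f\|_{L^2(w)\to L^2(w)}\gtrsim(\log R)^{1/2}\bigl(|S(R,N)|-C\bigr).
\]
\end{proposition}

\begin{proof}
The $A_2$ characteristic is dilation invariant, so we may replace $K$ by $K_R(x)=R^nK(Rx)$. Let $W=\log_2R$ and $\delta=1/W$. Define
\[
w(x)=\begin{cases}|x-p|^{\delta-n}&\text{if }|x-p|<1,\ p\in4\mathbb Z^n,\\
W|x-q|^{n-\delta}&\text{if }|x-q|<1,\ q\in4\mathbb Z^n+2e_1,\\
1&\text{elsewhere.}\end{cases}
\]
A period cell has $w$-mass $O(W)$ and $\sigma$-mass $O(1)$. This controls cubes of diameter at least $1/4$. On a smaller cube, either $w$ is a multiple of a translate of $|x|^{\pm(n-\delta)}$, or $1\lesssim w\lesssim W$. Thus $[w]_{A_2}\lesssim W$.

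Let $E$ be the union of the balls of radius $R^{-2}$ about the points of $\Gamma_N$, and let $E'=E+2e_1$. Each ball of $E$ has the same $w$-mass $m\simeq W$. Each ball of $E'$ has the same $\sigma$-mass $m'\simeq1$. For $x$ and $y$ in the balls about $p$ and $q$,
\[
K_R(x-y)=K_R(p-q)+O(R^{-1}|p-q|^{-n}).
\]
Therefore
\[
\int_E\bigl(K_R*(\sigma\mathbf 1_{E'})\bigr)w=mm'N^n\bigl(S(R,N)+O(1)\bigr).
\]
Divide by $\sigma(E')^{1/2}w(E)^{1/2}=(mm')^{1/2}N^n$ to conclude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Choose integers $N_i\ge\exp(e^i)$, $i\ge5$, increasing very rapidly, and put $R_i=N_i^i$. Start from $\varphi_4(x)=|x|$, and define
\[
\varphi_i(x)=\varphi_{i-1}(x)+|x|\psi_i(x/|x|)
\]
as follows. The primitive vectors $m\in\mathbb Z^n$ with $|m|\le10nN_i$ have directions that are $cN_i^{-2}$ apart. At each such direction, prescribe a value of $\psi_i$ in $[0,R_i^{-1}]$ so that $R_i\varphi_i(m)\in\mathbb Z$. Extend $\psi_i$ to the sphere using disjoint bump functions. Then $\|\psi_i\|_{C^r}\lesssim_rN_i^{2r-i}$.

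Consequently $\varphi=\lim\varphi_i$ is smooth away from the origin. If $N_5$ is large, $\varphi$ is $C^2$ close to $|x|$ on the sphere, which gives the curvature. By homogeneity and the rapid growth of the $N_i$, the number $R_i\varphi(m)$ is within $\frac1{10}$ of an integer for every $m\in\mathbb Z^n$ with $|m|\le10nN_i$. For the kernel in the theorem, it follows that
\[
\operatorname{Re}S(R_i,N_i)\gtrsim\log N_i\ge\frac{\log R_i}{\log\log R_i}.
\]
Proposition~\ref{p:lower} now excludes every power below $3/2$.

For the upper bound, repeat the proof of \eqref{e:tail} and sum over all scales. The Fourier decay used there persists. Indeed, by curvature, the points of $\{\varphi=1\}$ within $O(\mu^{-1/2})$ of a hyperplane have measure $O(\mu^{-1/4})$.
\end{proof}

Proposition~\ref{p:lower} also shows what stands in the way of Problem~\ref{p:main}. By \eqref{e:kernel}, an $A_2$ bound for $B$ with power $\alpha$ implies
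\[
\Bigl|N^{-n}\sum_{p\in\Gamma_N}\ \sum_{q\in\Gamma_N+2e_1}\frac{\cos(2\pi R|p-q|-\vartheta_n)}{|p-q|^n}\Bigr|\lesssim(\log R)^{\alpha-\frac12},\qquad4\le N\le R .
\]
For sums of this kind, as for $\sum m^{-1-it}$, Vinogradov's method leads to the exponent $2/3$ \cite[Ch.~8]{IK}, and we know of no way to do better. That exponent corresponds to $\alpha=7/6$. A linear bound for $B$ would give the exponent $1/2$.

\section{Further Consequences}

Sharp extrapolation \cite{DGPP} turns an $A_2$ bound with power $\beta$ into an $A_p$ bound with power $\beta\max\{1,\frac1{p-1}\}$. For a linear operator, it also gives the power $\beta+1$ for commutators with $BMO$ functions, by a theorem of Chung, Pereyra and P\'erez \cite{CPP}. So Theorem~\ref{t:main} has the following corollary.

\begin{corollary}
Let $n\ge2$, $\beta>\frac32-\frac1{4n+6}$ and $1<p<\infty$. Then
\begin{align*}
\|B\|_{L^p(w)\to L^p(w)}&\lesssim_{p,\beta}[w]_{A_p}^{\beta\max\{1,\frac1{p-1}\}},\\
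\|[b,B]\|_{L^2(w)\to L^2(w)}&\lesssim_\beta\|b\|_{BMO}[w]_{A_2}^{\beta+1}.
\end{align*}
\end{corollary}

In the plane, the first inequality improves on Theorem~\ref{t:B}(2) for $\frac{10}7<p<\frac{10}3$.

\end{document}
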